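\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
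\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}

\title{Multiple covers of discs in Calabi--Yau threefolds\\ with a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katz and Liu used a circle action to compute the contribution of the multiple covers of a generic disc to open Gromov--Witten theory. We carry out their computation for every quasi-projective Calabi--Yau threefold with a Hamiltonian circle action preserving the volume form, and every connected oriented invariant Lagrangian on which the circle acts freely, subject to a compactness condition. The threefold need not be toric. The discs may be obstructed, move in families or break, and the fixed locus may contain curves of any genus. We obtain a closed formula for the invariants of all genera, degrees and winding numbers in terms of classical intersection numbers. We deduce that they satisfy the Ooguri--Vafa multiple cover formula, in the strong form of Labastida, Mari\~no and Vafa, with finitely many nonzero integer coefficients in each degree.
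\end{abstract}

\section{Introduction}

String duality predicts that counts of holomorphic curves in a Calabi--Yau threefold $X$ are assembled from integers by universal multiple cover formulas. For curves with boundary on a Lagrangian submanifold $L$, the prediction is due to Ooguri--Vafa \cite{OV} and was sharpened by Labastida--Mari\~no--Vafa \cite{LMV}. Katz and Liu \cite{KL} proposed to compute such counts by localization with respect to a circle acting on $(X,L)$. Their main theorem confirms the prediction for one disc, which is half of a rational curve with normal bundle $\Oh(-1)\oplus\Oh(-1)$.

That computation has since been extended to all \emph{toric} Calabi--Yau threefolds with Aganagic--Vafa Lagrangians. The disc with arbitrary framing was treated by Liu--Liu--Zhou \cite{LLZ} and Okounkov--Pandharipande \cite{OP2}. The general toric case is governed by the topological vertex \cite{AKMV,LLLZ,MOOP,FL}, and integrality was proved by Konishi \cite{Ko} for closed curves and by Yu \cite{Yu} for outer branes. For toric orbifolds see Fang--Liu--Yu--Zong \cite{FLYZ}. Beyond this setting, Bryan--Pandharipande \cite{BP} solved the closed theory of local curves, and Diaconescu--Shende--Vafa \cite{DSV} treated torus knot Lagrangians in the conifold. Gluing rules for several non-toric threefolds have been proposed in physics, by Diaconescu--Florea--Saulina \cite{DFS}, Aganagic--Neitzke--Vafa \cite{ANV} and Hayashi--Ohmori \cite{HO} among others.

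The prescription of Katz and Liu needs only one circle, and our aim is to evaluate it with no further symmetry. We have two results. Theorem~\ref{formula} is a closed formula for all open and closed invariants of such a pair $(X,L)$. Theorem~\ref{ov} is the Ooguri--Vafa formula for $(X,L)$, with integrality and finiteness. The main theorem of \cite{KL} is the simplest case of each.

With one circle, invariant spheres and discs are no longer isolated. They form singular, obstructed moduli spaces in which a curve can break into a chain. We show that these spaces have virtual dimension at most zero, and we compute their virtual degrees, for covers of every multiplicity, from a few divisors on $X$. The degrees are in general not integers, so the integrality theorem needs a further argument.

We should be clear about the scope. As in \cite{KL} and the toric literature, invariants of curves with boundary are \emph{defined} here by the localization formula. We do not construct an analytic virtual cycle for bordered curves, and we say nothing about pairs without a circle action. The terms without boundary are ordinary equivariant Gromov--Witten invariants. To our knowledge the closed formula is new in this generality for these terms too.

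The paper is organized as follows. Section~\ref{review} recalls the disc formula and the Hodge integrals that we use. Section~\ref{action} describes the circle action, and Section~\ref{maps} describes the invariant stable maps and defines the potential. The main results and some examples are in Section~\ref{main}. The closed formula is proved in Section~\ref{calc} and integrality in Section~\ref{integral}.

Several ideas are borrowed. The division of invariant maps into unbroken chains is from \cite{OP3}; see also \cite{MM} for general $\C^*$ actions. The space used in Section~\ref{legs} is the one that defines shift operators \cite{BMO}, and our divisors resemble the canonical classes of Goldin--Tolman \cite{GT}. The admissible series of Section~\ref{integral} follow Mellit \cite{Me}. Other approaches to the disc formula are in Li--Song \cite{LS}, Liu \cite{Liu} and Ekholm--Shende \cite{ES}.

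\section{Multiple covers and Hodge integrals}\label{review}

\subsection{The disc}

The pair studied in \cite{KL} is the total space of $\Oh_{\PP^1}(-1)^{\oplus2}$, with coordinates $(z,u,v)$, together with $L=\{|z|=1,\ v=\bar z\bar u\}$. The circle acts with weights $(1,a_0-1,-a_0)$, where $a_0\in\Z$ is the framing. For $a_0=0$, \cite[Theorem 7.2]{KL} states that the covers of the disc $\{|z|\le1,\ u=v=0\}$ contribute
\begin{equation}\label{kl}
\sum_{d\ge1}\frac{e^{-dt/2}\,y^d}{2d\sin(d\lambda/2)}.
\end{equation}

\subsection{Symmetric functions}

Put $q=e^{i\lambda}$ and $[n]=q^{n/2}-q^{-n/2}$. An alphabet $\bx$ is specified by its power sums $p_n(\bx)$. We use plethystic notation: $p_n$ is additive and multiplicative, and raises $q^{1/2}$ and all degree variables to the $n$th power. Put
\[
\Exp(A)=\exp\sum_{n\ge1}\frac{p_n(A)}n,\qquad
\alpha_n(\bx)=n\frac{\partial}{\partial p_n(\bx)}\quad(n\ge1).
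\]
For a partition $\nu$, let $\kappa_\nu$ be twice the sum of the contents $c(\square)$ of its boxes. Define operators by $\kappa s_\nu=\kappa_\nu s_\nu$ and $\nabla s_\nu=\nabla_\nu s_\nu$, where $s_\nu$ is the Schur function and $\nabla_\nu=(-1)^{|\nu|}q^{\kappa_\nu/2}$. Let $\bq_\nu$ be the specialization
\[
p_n(\bq_\nu)=\sum_{j\ge1}q^{n(\nu_j-j+1/2)}=\frac1{[n]}+[n]\sum_{\square\in\nu}q^{nc(\square)}.
\]
Thus $\bq_\emptyset=1/[1]$. We have $s_\nu(-\bx)=(-1)^{|\nu|}s_{\nu^t}(\bx)$ and $s_\nu(-\bq_\emptyset)=\nabla_\nu^{-1}s_\nu(\bq_\emptyset)$.

\subsection{The topological vertex}

Let $w_1+w_2+w_3=0$, with indices read modulo $3$, and let $\Lambda_g(w)=w^g-\lambda_1w^{g-1}+\dots+(-1)^g\lambda_g$. Put
\begin{equation}\label{hodge}
\Big\langle\frac1{v_1-\psi},\dots,\frac1{v_r-\psi}\Big\rangle_g
=\frac1{w_1w_2w_3}\int_{\Mb_{g,r}}\frac{\Lambda_g(w_1)\Lambda_g(w_2)\Lambda_g(w_3)}{\prod_l(v_l-\psi_l)}.
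\end{equation}
For $(g,r)=(0,1)$ and $(0,2)$ the integral means $v_1$ and $1/(v_1+v_2)$. Set
\begin{gather*}
\tau_j=\frac{w_{j+1}}{w_j},\qquad
\Phi_j(d)=\frac{w_{j+1}w_{j+2}}{d!}\prod_{l=1}^{d-1}(d\tau_j+l),\\
\bt=-i\sum_{j=1}^3\sum_{d\ge1}\frac{\Phi_j(d)\,p_d(\bx_j)}{w_j/d-\psi},\qquad
G=\sum_{g\ge0,\ r\ge1}\frac{\lambda^{2g-2+r}}{r!}\langle\bt,\dots,\bt\rangle_g.
\end{gather*}
The topological vertex of \cite{AKMV} is the series
\[
\cV=\sum_{\nu^1,\nu^2,\nu^3,\sigma}q^{\kappa_{\nu^3}/2}\,s_{\nu^2}(\bq_\emptyset)\,
s_{\nu^1/\sigma}(\bq_{(\nu^2)^t})\,s_{(\nu^3)^t/\sigma}(\bq_{\nu^2})\prod_{j=1}^3s_{\nu^j}(\bx_j).
\]
By the Cauchy identities,
\begin{equation}\label{vertex}
\cV=\nabla^{(3)}\Big(\Exp(-\bx_1\bx_3)\sum_\nu s_\nu(\bq_\emptyset)s_\nu(\bx_2)\Exp(\bx_1\bq_{\nu^t}-\bx_3\bq_\nu)\Big),
\end{equation}
where a superscript $(j)$ means that the operator acts on $\bx_j$. We use the following evaluation. It is \cite[Theorem 8.2]{LLLZ}, together with the identification of its right side with the vertex of \cite{AKMV}, proved in \cite{MOOP} and \cite{NT}.

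\begin{thm}\label{three}
$\exp G=q^{(\tau_1\kappa^{(1)}+\tau_2\kappa^{(2)}+\tau_3\kappa^{(3)})/2}\,\cV$.
\end{thm}

\section{Circle action}\label{action}

\subsection{Equivariant pairs}

Let $X$ be a smooth connected quasi-projective threefold with an effective algebraic action of $T=\C^*$ that preserves a nowhere vanishing holomorphic $3$-form. Fix a $U(1)$-invariant K\"ahler form with a moment map $\mu$, whose sign is chosen so that $\mu$ increases along the orbits of $\R_{>0}\subset T$. The words \emph{lower} and \emph{higher} refer to strict inequalities between values of $\mu$. An \emph{invariant disc} is a holomorphic map $D^2\to X$ given for $z\ne0$ by $z\mapsto z^n\cdot x$. The integer $n\neq0$ is its \emph{winding number}.

\begin{df}\label{pair}
Let $L\subset\mu^{-1}(0)$ be a properly embedded Lagrangian, possibly empty, on which $U(1)$ acts freely, and fix an orientation of the surface $\ell=L/U(1)$. We call $(X,L)$ an \emph{equivariant pair} if the following hold.
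\begin{itemize}
\item[(C1)] One compact subset of $X$ contains all compact invariant curves and all invariant discs with boundary on $L$.
\item[(C2)] For every compact $K\subset X$, the invariant discs with boundary in $K$ lie in a compact set.
\end{itemize}
\end{df}

A moment map is constant on any connected invariant Lagrangian, so in that case $L\subset\mu^{-1}(0)$ is only a normalization. Condition (C1) makes the fixed loci of the moduli spaces compact. Condition (C2) follows from the maximum principle if $X$ is proper over an affine variety.

\subsection{Fixed components and special spheres}

Let $P$ be a component of $X^T$, with normal bundle $N_P=N_P^+\oplus N_P^-$ split by the signs of the weights. The three tangent weights along $P$ have sum zero and no common factor. There are therefore three cases.
\begin{itemize}
\item $P$ is a point with weights $(w_1,w_2,w_3)=(a,b,-c)$, where $a,b\ge1$ are coprime and $c=a+b$.
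\item $P$ is a point with weights $(w_1,w_2,w_3)=(-a,-b,c)$, with $a,b,c$ as before.
\item $P$ is a smooth curve, compact or affine, with weights $(1,0,-1)$. We then put $c=1$.
\end{itemize}
At each point we fix such an ordering and speak of the \emph{axes} $j=1,2,3$. We call $P$ a \emph{source} if it has exactly one negative weight, and a \emph{sink} if it has exactly one positive weight. A fixed curve is both.

For $k\ge2$ the fixed locus of $\Z_k\subset T$ is smooth, and it has dimension at most one because the $3$-form is invariant. So an axis with $|w_j|=k\ge2$ is tangent to a unique curve fixed by $\Z_k$, isomorphic to $\C$ or $\PP^1$. We call the compact ones \emph{special spheres}.

Let $e$ be a special sphere with stabilizer of order $k_e$, joining axis $j$ of $P$ to axis $j'$ of $P'$. Primes denote data at $P'$. Split the normal bundle of $e$ equivariantly as $N_1\oplus N_2$, where $N_1$ has weight $w_{j+1}$ at $P$. Put $\eta_e=1$ if $N_1$ has weight $w'_{j'+1}$ at $P'$, and $\eta_e=-1$ otherwise. Then
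\begin{equation}\label{fe}
f_e=\tau_j+\eta_e\tau'_{j'}
\end{equation}
equals $\deg N_1$ in the first case and $\deg N_1+1$ in the second. In particular $w_{j+1}\equiv\eta_ew'_{j'+1}\pmod{k_e}$.

\subsection{Intersection numbers}\label{numbers}

The attracting set $W_P=\{x:\lim_{t\to0}t\cdot x\in P\}$ is smooth and locally closed. It is a surface if $P$ is a source, and a curve otherwise. By (C2) and the convergence of gradient lines to broken gradient lines, every point of $\Wb_P$ is joined to $P$ by a broken gradient line of $\mu$. So a fixed component $P'\ne P$ which meets $\Wb_P$ is higher than $P$, and by (C1) the intersection is compact.

For an invariant $\Q$-divisor $D$, linearize $\Oh(D)$ so that its canonical section is invariant, and let $\wt_P(D)$ be its weight along $P$. If $P$ is a source then $\wt_P(\Wb_P)=-c$. By triangularity there is a unique divisor
\[
D_P=\Wb_P+(\text{a rational combination of the $\Wb_{P'}$ of higher sources $P'$})
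\]
whose weight vanishes at every source other than $P$. For a source $P$ and a higher sink $P'$ define
\begin{equation}\label{omega}
\Omega(P,P')=\begin{cases}-\wt_{P'}(D_P)/(a'b')&\text{if $P'$ is a point},\\ D_P\cdot P'&\text{if $P'$ is a curve}.\end{cases}
\end{equation}
If $P'$ is an affine curve, every other $\Wb_{P''}$ meets it in a finite set. Hence $\Wb_{P'}$ does not occur in $D_P$, and $D_P\cdot P'$ makes sense.

The canonical section of $\Oh(\Wb_P)|_L$ descends to $\ell$, and its zero set is compact by (C1). Let $\Wb_P\cdot\ell\in\Z$ be the algebraic number of its zeros, and put
\[
\Omega(P,L)=D_P\cdot\ell.
\]
This vanishes unless $\mu(P)<0$. For a sink $P$ define $\Omega(L,P)$ in the same way, using the inverse action of $T$.

\subsection{Degrees}

An equivariant line bundle has an invariant trivialization along each orbit in $L$. An invariant curve with boundary on $L$ therefore has a degree $\beta\in\mathrm{Hom}(H^2_T(X;\Z),\Z)$, which we record by a monomial $Q^\beta$. Let $\beta_P$ be the functional that takes a line bundle to its weight along $P$. An invariant disc with winding number $n$ and center on $P$ has degree $n\beta_P$. Area is a linear function of the degree, and series in $Q$ are completed with respect to it.

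\section{Invariant stable maps and their moduli spaces}\label{maps}

We set the equivariant parameter equal to $1$ except where stated.

\subsection{Chains}\label{chains}

Let $w$ be a positive rational number. A \emph{chain} of weight $w$ from $P$ to $P'$ is an invariant map $f\colon C\to X$ from a chain of spheres, marked at its two ends, which lie over $P$ and $P'$. Each sphere covers the closure of an orbit, and has tangent weight $w$ at its lower pole and $-w$ at its upper pole. The upper pole of each sphere is attached to the lower pole of the next.

Chains form an open and closed substack $\cC_w(P,P')$ of the fixed locus of $\Mb_{0,2}(X)$. It is proper by (C1) and carries a virtual class \cite{GP}. A chain has degree $(\beta_P-\beta_{P'})/w$. The character of $\chi=H^0(C,f^*T_X)-H^1(C,f^*T_X)$ is
\[
\sum_j\frac{t^{w_j}}{1-t^{-w}}+\sum_j\frac{t^{w'_j}}{1-t^{w}},
\]
because the terms at a node cancel by $(1-t^w)^{-1}+(1-t^{-w})^{-1}=1$. The deformations minus the automorphisms of the marked domain have weight zero and rank $-1$.

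Suppose first that $w=1/n$. For any integer $n\ne0$ put
\[
A_n(P)=\sum_j\frac{t^{w_j}-1}{1-t^{-1/n}},\qquad R_n(P)=\frac{e(N_P)}{e(A_n(P)^{\mov})}.
\]
Here $\mov$ denotes the part of nonzero weight, and $e$ of a virtual representation is the product of its weights with multiplicity. The part of $A_n(P)$ of weight zero has rank $-\#\{j:nw_j<0\}$. Since $\chi=A_n(P)+A_{-n}(P')+3$, the virtual dimension of $\cC_{1/n}(P,P')$ is
\[
2-\operatorname{rank}N_P^--\operatorname{rank}N_{P'}^+.
\]
It is zero if $P$ is a source and $P'$ is a sink, and negative otherwise.

If the numerator $k$ of $w$ exceeds one, the image of the chain is fixed by $\Z_k$. The chain is then a single cover of a special sphere $e$, of a degree $d$ with $k_e\nmid d$. The cohomology of the pulled back normal bundle has no zero weights, since $w_{j+1}$ and $w_{j+2}$ are prime to $k_e$. So this cover is isolated and has virtual degree $1/d$.

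\subsection{Legs and their orientation}\label{legs}

A \emph{leg} from $P$ of winding number $n>0$ is an invariant disc $z\mapsto z^n\cdot x$ with $x\in L$, together with a chain of weight $1/n$, possibly empty, from $P$ to the center of the disc. We describe the moduli of legs algebraically.

Let $E\to\PP^1$ be obtained by gluing two copies of $\C\times X$, with coordinates $(z,x_0)$ and $(z^{-1},x_\infty)$, by $x_0=z^n\cdot x_\infty$. Let $T'=\C^*$ act by $(z,x_0)\mapsto(\sigma z,\sigma^n\cdot x_0)$. This action fixes the fiber $X_\infty$ pointwise. Let $\cS_n(P)$ be the stack of $T'$-chains of weight $1$ in $E$ from $P\subset X_0$ to $X_\infty$. Such a chain consists of a possibly empty $T$-chain of weight $1/n$ in the fiber $X_0$, followed by a section on which $x_\infty$ is constant. The count of Section~\ref{chains}, applied to $E$, shows that $\cS_n(P)$ has virtual dimension $3-\operatorname{rank}N_P^-$. The evaluation map
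\[
\ev\colon\cS_n(P)\to X_\infty=X
\]
is proper by (C1), (C2) and Gromov compactness.

Restricting the section to $|z|\le1$ identifies $\ev^{-1}(L)$ with the space of legs with a marked boundary point. The invariant parts of the obstruction theories agree as well. Indeed, an invariant vector field along the boundary is an element of $T_xX$, and the boundary condition says that it lies in $T_xL$. Forgetting the marked point divides by a circle which acts on $L$ through the $n$th power. For a source $P$, the virtual number of legs is therefore
\begin{equation}\label{legnumber}
N_n(P)=\frac1n\,\big(\ev_*[\cS_n(P)]^{\vir}\big)\cdot\ell.
\end{equation}
If $P$ is not a source, the virtual dimension is negative and $N_n(P)=0$.

In the invariant trivialization, the boundary condition $T_L$ is constant. Pinching the disc along a circle near the boundary, as in \cite[Section 6]{KL}, identifies the moving part of the index of a leg with $A_n(P)^{\mov}$. We give it $(-1)^{n-1}$ times its complex orientation. For the pair of \cite{KL} with $a_0=0$, this is the orientation used there. Legs with $n<0$ and the numbers $N_n(P)$ are defined by inverting the action.

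\subsection{The potential}\label{potential}

Consider an invariant stable map with boundary on $L$. Each component of its domain is a closed curve mapping to $X^T$, a sphere covering the closure of an orbit, or an invariant disc. There are no annuli, since $\mu$ is constant on $L$. A node whose smoothing has nonzero weight persists in every family of invariant maps. Cutting at these nodes leaves stable maps to fixed components, chains and legs.

The fixed loci are thus indexed by connected graphs $\Gamma$. A vertex carries a component $P$, a genus $g$ and a degree $d$ over $P$; an edge carries a weight $w$; a leg carries a winding number $n$. A free end of a chain or leg, or a cut node joining two of them, is recorded as an unstable vertex. The fixed locus is the quotient by $\Aut\Gamma$ of the fiber product of the moduli spaces of the pieces.

By the normalization sequence, the invariant part of the obstruction theory is that of the fiber product. The moving part consists of the moving parts of the pieces and, at each cut node, its smoothing minus a copy of $N_P$. Chains and legs have virtual dimension at most zero. So only their virtual degrees matter, and each imposes a point condition on the adjacent vertices. The localization formula assigns to $\Gamma$ the product of $1/|\Aut\Gamma|$ and the following factors.
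\begin{itemize}
\item An edge from $P$ to $P'$ gives
$\displaystyle\deg[\cC_w(P,P')]^{\vir}\,\frac{e(N_P)e(N_{P'})}{e(\chi^{\mov})}\,Q^{(\beta_P-\beta_{P'})/w}$.
\item A leg from $P$ gives $(-1)^{n-1}N_n(P)R_n(P)\,Q^{n\beta_P}y_n$, where $y_n$ is a formal variable.
\item A vertex whose adjacent tangent weights are $v_1,\dots,v_r$ gives
\begin{equation}\label{vfactor}
\lambda^{2g-2+r}Q^{d[P]}\int_{[\Mb_{g,r}(P,d)]^{\vir}}\frac1{e_T(R^\bullet\pi_*f^*N_P)}\prod_{l=1}^r\frac{\ev_l^*[\mathrm{pt}]}{v_l-\psi_l}.
\end{equation}
\end{itemize}
For a point $P$, the integral in \eqref{vfactor} is \eqref{hodge}. For a curve $P$, the unstable integrals with $r=1$ and $r=2$ are $v_1/e(N_P)$ and $0$. Unstable vertices with $v_1+v_2=0$ do not occur, since such nodes are not cut.

\begin{df}
The \emph{potential} $F$ of $(X,L)$ is the sum of these contributions over all graphs of nonconstant maps. The \emph{partition function} is $Z=\exp F$.
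\end{df}

A surface of genus $g$ with $h$ boundary circles is weighted by $\lambda^{2g-2+h}$, as in \cite{KL}. By \cite{GP}, setting all $y_n=0$ gives the equivariant Gromov--Witten potential of $X$. Its coefficients are the ordinary invariants whenever the moduli spaces of stable maps are proper.

\section{Main results}\label{main}

Let $(X,L)$ be an equivariant pair. The geometric input is a multiple cover formula for chains and legs.

\begin{pro}\label{counts}
Let $P$ be a source and $P'$ a higher sink. For all $n\ge1$,
\[
\deg[\cC_{1/n}(P,P')]^{\vir}=\frac{\Omega(P,P')}n.
\]
For every source $P$ we have $N_n(P)=\Omega(P,L)/n$, and for every sink $P$ we have $N_{-n}(P)=\Omega(L,P)/n$.
\end{pro}

We attach to each fixed component $P$ a series $V_P$ in its own alphabets. We also attach operators $O_P^+(n)$ to each source and $O_P^-(n)$ to each sink. If $P$ is a point with weights $\pm(a,b,-c)$, put
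\[
V_P=q^{(\tau_1\kappa^{(1)}+\tau_2\kappa^{(2)}+\tau_3\kappa^{(3)})/2}\,\cV,\qquad O_P^\pm(n)=(-1)^{nab}\alpha_{na}(\bx_1).
\]
If $P$ is a compact curve of genus $g$ with $\deg N_P^+=k$, put
\begin{equation}\label{curve}
V_P=\sum_\nu Q^{|\nu|[P]}\,s_\nu(\bq_\emptyset)^{2-2g}\,\nabla_\nu^{k}\,\Exp(\bx_+\bq_\nu+\bx_-\bq_{\nu^t}),\qquad O_P^\pm(n)=\alpha_n(\bx_\pm).
\end{equation}
If $P$ is an affine curve, keep only the term $\nu=\emptyset$.

It is convenient to regard $L$ as one more source and sink, with $\mu(L)=0$ and $\beta_L=0$. Define alphabets $\by_\pm$ by $p_n(\by_\pm)=-iy_{\pm n}$, and put $O_L^-(n)=p_n(\by_+)$ and $O_L^+(n)=p_n(\by_-)$. For a special sphere $e$, let $\bx_e$ and $\bx'_e$ be the alphabets of the two axes that it joins.

\begin{thm}\label{formula}
For every equivariant pair,
\[
Z=\Big(e^{\Delta}\prod_{P\subset X^T}V_P\Big)\Big|_{\bx=0},
\]
where all alphabets other than $\by_\pm$ are set to zero, and
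\begin{align*}
\Delta={}&\sum_e\ \sum_{d\ge1,\ k_e\nmid d}\frac{\eta_e(-1)^{f_ed}}d\,Q^{d[e]}\,\alpha_d(\bx_e)\,\alpha_d(\bx'_e)\\
&-\sum_{(P,P')}\ \sum_{n\ge1}\frac{\Omega(P,P')}n\,Q^{n(\beta_P-\beta_{P'})}\,O_P^+(n)\,O_{P'}^-(n).
\end{align*}
The first sum is over special spheres. The second is over pairs of a source $P$ and a higher sink $P'$, one of which may be $L$.
\end{thm}

For a partition $\nu$ and $k\ge1$, let $S_\nu^{\pm}(k)$ be the Schur function $s_\nu$ evaluated at $p_n=2\sin(kn\lambda/2)\,y_{\pm kn}$.

\begin{thm}\label{ov}
For every equivariant pair there are integers $n_{g,\beta,\nu,\pi}$ such that
\[
F=\sum_{g\ge0}\ \sum_{\beta,\nu,\pi}n_{g,\beta,\nu,\pi}\sum_{k\ge1}\frac1k\Big(2\sin\frac{k\lambda}2\Big)^{2g-2}Q^{k\beta}\,S_\nu^+(k)\,S_\pi^-(k).
\]
For each $\beta$, only finitely many of them are nonzero.
\end{thm}

The term with $g=0$, $\nu=(1)$ and $\pi=\emptyset$ is the series \eqref{kl}.

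\begin{example}
Suppose that all fixed components are affine curves. Then every $O_P^\pm(n)$ with $P\neq L$ acts by $1/[n]$, and the terms of $F$ with boundary are
\[
\sum_P\sum_{n\ge1}\frac{\Omega(P,L)\,Q^{n\beta_P}y_n+\Omega(L,P)\,Q^{-n\beta_P}y_{-n}}{2n\sin(n\lambda/2)}.
\]
No assumption is made on the normal bundles of the discs, which may be obstructed or move in families. For the pair of \cite{KL} with $a_0=0$, the lower fixed curve $P$ is the $v$-axis and $D_P=\{u=0\}$. This divisor meets $L$ transversally in one orbit. Orienting $\ell$ so that $\Omega(P,L)=1$, and putting $Q^{\beta_P}=e^{-t/2}$ and $y_n=y^n$, we recover \eqref{kl}.
\end{example}

\begin{example}
As a check, let $X=K_{\PP^2}$ and $L=\emptyset$, and let $T$ fix a line $P$ and a point $P'$ with weights $(-1,-1,2)$. The invariant lines through $P'$ form a pencil. We have $D_P=\PP^2$ and $\Omega(P,P')=-2$, so
\[
Z=\sum_{\nu,\pi}Q^{|\nu|+|\pi|}\,\nabla_\nu\nabla_\pi\,s_\nu(\bq_\emptyset)^2\,s_\pi(\bq_\emptyset)\,s_\pi(2\bq_\nu).
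\]
Expanding gives
\[
F=-\frac3{[1]^2}Q+\Big(\frac6{[1]^2}-\frac3{2[2]^2}\Big)Q^2+\cdots,
\]
in agreement with the Gopakumar--Vafa invariants $3$ and $-6$.
\end{example}

\begin{example}
Let $S$ be obtained from a ruled surface $\PP(\Oh\oplus M)$ over a curve of genus $g$ by blowing up $r$ points of the two fixed sections, in distinct fibers. Let $X=K_S$, with the action induced by scaling $M$. The fixed components are the two sections $Y_0,Y_\infty$ and $r$ affine lines $I_l$ over the nodes of the singular fibers $C_l\cup C_l'$, where $C_l$ meets $Y_0$. The divisor $D_{Y_0}$ is the sum of $S$ and the preimage of $Y_\infty$. Hence $\Omega(Y_0,Y_\infty)=2g-2$ and $\Omega(Y_0,I_l)=\Omega(I_l,Y_\infty)=1$. With $L=\emptyset$ and $\phi$ the fiber class,
\begin{align*}
Z=\sum_{\nu,\pi}{}&Q^{|\nu|[Y_0]+|\pi|[Y_\infty]}\big(s_\nu(\bq_\emptyset)s_\pi(\bq_\emptyset)\big)^{2-2g}\,\nabla_\nu^{Y_0\cdot Y_0}\,\nabla_\pi^{K_S\cdot Y_\infty}\\
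&\cdot\Exp\Big((2-2g)Q^\phi\bq_\nu\bq_{\pi^t}-\frac1{[1]}\sum_{l=1}^r\big(Q^{[C_l]}\bq_\nu+Q^{[C'_l]}\bq_{\pi^t}\big)\Big).
\end{align*}
These are local ruled surfaces of the kind considered in \cite{DFS}. A Lagrangian adds terms linear in $\by_\pm$ inside $\Exp$.
\end{example}

\section{Calculation of the potential}\label{calc}

\subsection{Outline}

We first prove Proposition~\ref{counts}, by localizing on $\cS_n(P)$ with respect to a second torus. We then compute the Euler classes of the edges and legs, and the integrals attached to fixed curves. Theorem~\ref{formula} follows by summing over graphs.

\subsection{The virtual numbers}

\begin{proof}[Proof of Proposition~\ref{counts}]
Let $P$ be a source and $D=\ev_*[\cS_n(P)]^{\vir}$. This is a two-dimensional class on the closed set $\ev(\cS_n(P))$, which is contained in the union of the attracting sets. So $D$ is a rational combination of the divisors $\Wb_{P'}$, where $P'$ runs over the sources.

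Let $T''=\C^*$ act on $E$ by $(z,x_0)\mapsto(\sigma^{-1}z,x_0)$. It commutes with $T'$, acts trivially on $X_0$, and acts on $X_\infty$ through the $n$th power of the given action. Let $u$ be the equivariant parameter of $T$ on $X_\infty$, so that $T''$ has weight $-u/n$ on the tangent line of $\PP^1$ at $0$.

A point of $\cS_n(P)$ is fixed by $T''$ exactly when $x_\infty\in X^T$. The fixed locus over $P$ is $P$ itself. Over $P'\ne P$ it is $\cC_{1/n}(P,P')$ with its virtual class, a constant section being attached at the upper end of the chain.

We compute the virtual normal bundle, which is the part of the obstruction theory fixed by $T'$ and moved by $T''$. A summand of $N_{P'}$ of weight $w$ gives $\Oh(nw)$ along the constant section. Its $H^1$ has no $T'$-invariants. Its $H^0$ has $T'$-invariants only if $w>0$, and these map isomorphically to the fiber at $\infty$. So the virtual normal bundle is $N_P^+$ over $P$. Over $P'\neq P$ it is the sum of $N_{P'}^+$ and the smoothing of the node at the section.

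Apply virtual localization \cite{GP}, push forward by $\ev$, and restrict to the fixed components of $X$. This gives $D|_P=e_T(N_P^-)$ and
\begin{equation}\label{restrict}
D|_{P'}=e_T(N_{P'}^-)\cap\ev_*\frac{[\cC_{1/n}(P,P')]^{\vir}}{-u/n-\psi}\qquad(P'\ne P).
\end{equation}
We use the refined restriction, so \eqref{restrict} holds on the compact set $P'\cap\ev(\cS_n(P))$.

Let $\delta=\deg[\cC_{1/n}(P,P')]^{\vir}$. If $P'$ is an isolated source, the virtual class vanishes and so does \eqref{restrict}. If $P'$ is a curve, \eqref{restrict} is a zero-cycle of degree $n\delta$, so again $\wt_{P'}(D)=0$. Since also $\wt_P(D)=-c$, triangularity gives $D=D_P$, independently of $n$. Now \eqref{legnumber} gives $N_n(P)=\Omega(P,L)/n$.

For a curve $P'$ we have just seen that $D_P\cdot P'=n\delta$. For an isolated sink $P'$, the right side of \eqref{restrict} is $a'b'u^2\cdot(-n/u)\,\delta$, so $\wt_{P'}(D_P)=-a'b'n\delta$. In both cases $\delta=\Omega(P,P')/n$. The statement about $N_{-n}$ follows by inverting the action.
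\end{proof}

\subsection{The Euler classes}

Let $n\geq1$. For weights $(a,b,-c)$, the weights of $A_n(P)^{\mov}$ are $l/n$ for $1\le l\le na$ and for $1\le l\le nb$, and $-l/n$ with multiplicity $-1$ for $1\le l<nc$. Hence
\[
R_n(P)=(-1)^{nc}ab\binom{nc}{na},\qquad\text{while}\qquad\Phi_1(na)=-\frac bn\binom{nc}{na}.
\]
Both expressions are homogeneous of degree two in the equivariant parameter, so the same values hold for $R_{-n}$ and $\Phi_1$ at an isolated sink. Since $c-1\equiv ab\pmod2$, we get
\begin{equation}\label{rpoint}
R_{\pm n}(P)=(-1)^{n-1}(-1)^{nab}\,na\,\Phi_1(na)\qquad\text{for weights }\pm(a,b,-c).
\end{equation}
For a fixed curve the same computation gives $R_{\pm n}(P)=\pm(-1)^n$.

The next lemma is the usual edge computation of toric localization. It is an identity of rational functions of the weights, so it applies to any smooth invariant sphere with equivariantly split normal bundle.

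\begin{lm}\label{edge}
For the cover of degree $d$ of a special sphere $e$, with $k_e\nmid d$,
\[
\frac1d\,\frac{e(N_P)e(N_{P'})}{e(\chi^{\mov})}=-\eta_e(-1)^{f_ed}\,d\,\Phi_j(d)\,\Phi'_{j'}(d).
\]
\end{lm}

\begin{proof}
By homogeneity we may scale the weights so that $w_j=d$. Let $m=\deg N_1$, and let $v$ and $v'=v-md$ be the weights of $N_1$ at the two ends. The tangent bundle of $e$ contributes $(-1)^d(d!)^2$ to $e(\chi^{\mov})$. The normal bundle contributes the inverse of
\[
\frac{\prod_{l=1}^{(m+2)d-1}(l-v-d)}{\prod_{l=0}^{md}(v-l)}=(-1)^{md-1}\prod_{l=1}^{d-1}(v+l)(v'-l),
\]
where a product $\prod_{l=r}^{s}$ with $s<r$ means the inverse of $\prod_{l=s+1}^{r-1}$. Substituting gives the claim when $\eta_e=1$. Interchanging the two normal axes at $P'$ multiplies $\Phi'_{j'}(d)$ by $(-1)^{d-1}$, which gives the claim when $\eta_e=-1$.
\end{proof}

By \eqref{fe} and the orthonormality of Schur functions, the following operators agree after setting $\bx_e=\bx'_e=0$. Primed operators act on $\bx'_e$.
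\begin{equation}\label{glue}
\exp\Big(\sum_{d\ge1}\frac{\eta_e(-1)^{f_ed}}dQ^{d[e]}\alpha_d\alpha'_d\Big)q^{(\tau_j\kappa+\tau'_{j'}\kappa')/2}
=\exp\Big(\sum_{d\ge1}\frac{\eta_e}dQ^{d[e]}\alpha_d\alpha'_d\Big)\nabla^{f_e}.
\end{equation}

\subsection{Fixed curves}

Let $P$ be a fixed curve. Let $G_P$ be the sum of the terms \eqref{vfactor} with $(r,d)\neq(0,0)$, divided by $r!$, in which each factor $1/(v_l-\psi_l)$ is replaced by
\begin{equation}\label{tcurve}
-i\sum_{n\ge1}\sum_\pm\frac{(-1)^{n-1}R_{\pm n}(P)}n\,\frac{p_n(\bx_\pm)}{\pm1/n-\psi}.
\end{equation}
A formula of the following kind was predicted in \cite{ANV}.

\begin{lm}\label{curvelemma}
$\exp G_P=V_P$.
\end{lm}

\begin{proof}
First let $P=\PP^1$. Enlarge the torus so that it rotates $P$ with weight $\epsilon$ at $0$ and still preserves the volume form of $N_P$. Order the axes as $(N_P^+,T_P,N_P^-)$ at $0$ and as $(N_P^-,T_P,N_P^+)$ at $\infty$. Lift the insertions with $\bx_+$ to the fixed point $0$ and those with $\bx_-$ to $\infty$. Precisely, use the classes supported at these points whose restrictions there are $-i\Phi_1(n)p_n(\bx_\pm)/(w_1/n-\psi)$. At both points $\Phi_1(n)=-\epsilon/n+O(\epsilon^2)$, while the point classes restrict to $\epsilon$ and $-\epsilon$. So these lifts tend to \eqref{tcurve} times $[\mathrm{pt}]$ as $\epsilon\to0$. The integrals have the required limit because the moduli spaces are proper, and so do the unstable terms by inspection.

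Localization expresses the lifted series as two copies of $\exp G$, joined along their second axes by the edge factors of Lemma~\ref{edge}. Taking $\infty$ as the first end, we have $\eta=-1$ and $f=k+1$. By \eqref{vertex},
\[
\cV|_{\bx_3=0}=\sum_\nu s_\nu(\bq_\emptyset)s_\nu(\bx_2)\Exp(\bx_1\bq_{\nu^t}).
\]
Use Theorem~\ref{three} and \eqref{glue}, and note that $\tau_1\to0$ at both points. The limit is
\[
\sum_\nu(-1)^{|\nu|}Q^{|\nu|[P]}\,\nabla_\nu^{k+1}s_\nu(\bq_\emptyset)s_{\nu^t}(\bq_\emptyset)\Exp(\bx_+\bq_\nu+\bx_-\bq_{\nu^t}),
\]
which equals \eqref{curve}.

In degree zero, a connected integral with two point conditions vanishes, and one with a single point condition does not depend on $P$. This proves the lemma for affine curves.

Now let $P$ be compact of genus $g$, and fix the degree $d$. Bryan and Pandharipande \cite[Sections 4 and 7]{BP} show that the disconnected relative invariants of rank two bundles over curves, with opposite weights on the two summands, form a semisimple topological field theory. Its idempotents are indexed by the partitions $\nu$ of $d$. Adding a handle, or changing the degree of a summand, acts on each idempotent by a nonzero scalar.

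Degenerate $P$ by attaching one rational tail with trivial bundles for each marked point, and specialize the point conditions to the tails. By the degeneration formula \cite{Li}, each insertion becomes an element of the Frobenius algebra, and so acts by a scalar on each idempotent. Components of degree zero add a constant to this scalar. The degree $d$ part of $\exp G_P$ therefore has the form
\[
\sum_{|\nu|=d}\theta_\nu^{\,g-1}\zeta_\nu^{\,k}\exp(\varphi_\nu),
\]
where $\varphi_\nu$ is linear in the $p_n(\bx_\pm)$, and $\theta_\nu,\zeta_\nu,\varphi_\nu$ do not depend on $g$ and $k$.

The degree $d$ part of \eqref{curve} has the same form, with the same number of terms and with distinct exponents. The two agree for $g=0$ and all $k$. Exponentials of distinct linear forms are linearly independent. So after reindexing, the two sums have the same $\varphi_\nu$ and the same $\theta_\nu^{-1}\zeta_\nu^k$ for all $k$. They then have the same $\theta_\nu$ and $\zeta_\nu$, and agree for all $g$.
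\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{formula}]
By Section~\ref{maps}, the tangent weights which contribute at a point with weights $\pm(a,b,-c)$ are $\pm1/n$, with the same sign, and $w_j/d$ with $w_j\nmid d$. No two of them have sum zero, since the $w_j$ are pairwise coprime. The corresponding coefficients of $G$ may therefore be evaluated directly at these weights. They are the vertex factors \eqref{vfactor}, and Theorem~\ref{three} computes them.

An insertion $1/(w_j/d-\psi)$ is produced by the operator $i\alpha_d(\bx_j)/(d\Phi_j(d))$. By Lemma~\ref{edge}, the edges whose weight is not of the form $1/n$ are represented by the first line of $\Delta$.

By \eqref{rpoint} and \eqref{tcurve}, the insertion $R_{\pm n}(P)/(\pm1/n-\psi)$ is produced by $i(-1)^{n-1}O_P^\pm(n)$, both at points and at curves. By Proposition~\ref{counts}, an edge of weight $1/n$ has the factor $\Omega(P,P')R_n(P)R_{-n}(P')/n$. It is therefore represented by $-\Omega(P,P')O_P^+(n)O_{P'}^-(n)/n$. Likewise a leg with $n>0$ is represented by $\Omega(P,L)\,iy_nO_P^+(n)/n$, and similarly for $n<0$. With the degree variables included, these terms form the second line of $\Delta$.

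By Wick's theorem and Lemma~\ref{curvelemma}, $e^\Delta\prod V_P$ at $\bx=0$ is the sum over possibly disconnected graphs, which is $Z$.
\end{proof}

\section{Integrality}\label{integral}

\subsection{Admissible series}

A series in alphabets $\bx,\bx',\dots$ and degree variables is \emph{admissible} if it has the form $\Exp(h/[1]^2)$. Here $h$ is a series without constant term in the degree variables and the Schur functions of $[1]\bx,[1]\bx',\dots$, with coefficients in $\Z[q^{\pm1}]$.

For example, $\Exp(\pm\bx\bx')$ and $\Exp(\pm\bx/[1])$ are admissible. Admissibility is preserved by products. It is also preserved on replacing an alphabet by an integer combination of alphabets and of terms $t/[1]$, where $t$ is a degree variable. The next lemma is a case of Mellit's results \cite{Me}. We include the short argument.

\begin{lm}\label{wick}
If $Y$ is admissible and $t$ is a new degree variable, then
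\[
\exp\Big(\sum_{n\ge1}\frac{t^n}n\alpha_n(\bx)\alpha_n(\bx')\Big)Y\,\Big|_{\bx=\bx'=0}
\]
is admissible.
\end{lm}

\begin{proof}
Write $Y=\Exp(h/[1]^2)$. The part of $h$ of bidegree $(r,r')$ in $([1]\bx,[1]\bx')$ is the Frobenius character of a virtual representation $M_{r,r'}$ of $S_r\times S_{r'}$, with coefficients in the remaining variables. The operator pairs $p_n([1]\bx)$ and $p_n([1]\bx')$ to $np_n(t[1]^2)$.

Regard virtual representations as superspaces, and expand $1/[1]^2$ in powers of $q$. Then $\Exp$ is the character of a symmetric algebra, and the pairing matches outgoing with incoming half-edges. This is the plethystic Wick formula \cite{GK}. It expresses our series as $\Exp$ of the sum, over connected directed graphs $\Gamma$, of
\[
\Big(\bigotimes_{\text{vertices}}M_{r,r'}/[1]^2\ \otimes\bigotimes_{\text{edges}}t[1]^2\Big)^{\Aut\Gamma}.
\]
Let $C_1\to C_0$ be the chain complex of $\Gamma$. An automorphism $\gamma$ has a trace on the product of the factors $[1]^{\pm2}$, to which a cycle of $l$ edges contributes $[l]^2$ and a cycle of $l$ vertices contributes $[l]^{-2}$. This trace is
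\[
q^{1-b_1(\Gamma)}\frac{\det(1-q\gamma\mid C_1)^2}{\det(1-q\gamma\mid C_0)^2}
=\frac{q^{-b_1(\Gamma)}\det(1-q\gamma\mid H_1(\Gamma))^2}{[1]^2}.
\]
The numerator on the right is a virtual character of $\Aut\Gamma$ with coefficients in $\Z[q^{\pm1}]$. So each graph contributes $1/[1]^2$ times an integral expression.
\end{proof}

We also need the following theorem of Hausel--Letellier--Rodriguez-Villegas \cite[Theorem 1.2.3]{HLV}, which is contained in the main theorem of \cite{Me} as well.

\begin{thm}\label{hlv}
For $g\ge0$ and $r\ge1$, the series $\sum_\nu s_\nu(\bq_\emptyset)^{2-2g-r}s_\nu(\bx_1)\cdots s_\nu(\bx_r)$ is admissible.
\end{thm}

This series is the Cauchy function of \cite{HLV} at $(z,w)=(q^{-1/2},q^{1/2})$, in the alphabets $[1]\bx_l$. Their theorem identifies the monomial coefficients of $h$, up to powers of $q$, with $E$-polynomials of character varieties.

Take $g=0$, $r=3$ and $\bx_3=-\bq_\emptyset$, which is allowed because the series has the same degree in each alphabet. We find that $\sum_\nu\nabla_\nu^{-1}s_\nu(\bx_1)s_\nu(\bx_2)$ is admissible. By Lemma~\ref{wick}, $\nabla^{-1}$ preserves admissibility; homogeneity again allows us to put $t=1$. Conjugating by $\bx\mapsto-\bx$ shows that $\nabla$ does too.

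\subsection{The vertices}

Let $\alpha_{-m}$ be multiplication by $p_m$. The operators $\cE_{k,l}=\cE_k(il\lambda)$ of \cite[Section 2]{OP1} act on symmetric functions and satisfy
\begin{gather*}
\cE_{k,0}=\alpha_k\quad(k\neq0),\qquad\cE_{0,l}s_\nu=p_l(\bq_\nu)s_\nu\quad(l>0),\\
\alpha_m\cE_{k,l}-\cE_{k,l}\alpha_m=[ml]\,\cE_{k+m,l}\quad(l\ne0),\qquad
q^{-\tau\kappa/2}\cE_{k,l}\,q^{\tau\kappa/2}=\cE_{k,l+k\tau}.
\end{gather*}
For coprime $a,b\ge0$ and a new alphabet $\bz$, put
\[
\sU_{a,b}(\bz)=\exp\sum_{n\ge1}\frac{(-1)^{nab}}n\,p_n(\bz)\,\cE_{na,nb}.
\]

\begin{lm}\label{slopes}
Each $\sU_{a,b}(\bz)$ preserves admissibility.
\end{lm}

\begin{proof}
The operator $\sU_{1,0}(\bz)$ is the substitution $\bx\mapsto\bx+\bz$, and $\nabla^{-1}\sU_{a,b}\nabla=\sU_{a,a+b}$. By the Euclidean algorithm it suffices to pass from $(a,b)$ to $(a+b,b)$ when $b>0$, and from $(1,1)$ to $(0,1)$.

Let $\rho_\pm=\exp\big(\mp\sum_{m\geq1}t^m\alpha_{\pm m}/(m[m])\big)$. The operator $\rho_+$ is the substitution $\bx\mapsto\bx-t/[1]$, and $\rho_-$ is multiplication by $\Exp(t\bx/[1])$. Both preserve admissibility, as do their inverses. For $l>0$ the commutation relation gives
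\[
\rho_\pm\cE_{k,l}\rho_\pm^{-1}=\sum_rc_rt^r\cE_{k\pm r,l},\qquad
\sum_rc_rt^r=\prod_{j=1}^l\big(1-tq^{j-(l+1)/2}\big).
\]
This is a polynomial in $t$ with leading term $(-t)^l\cE_{k\pm l,l}$.

If $Y$ is admissible, then so is $\rho_\pm\sU_{a,b}(\bz)\rho_\pm^{-1}Y$. In each of its terms, the degree in $t$ is at most $b$ times the degree in $\bz$. Keeping only the terms with equality is a ring homomorphism that commutes with $\Exp$, so it preserves admissibility. On then putting $t=1$, we obtain $\sU_{a\pm b,b}(\bz)Y$.
\end{proof}

The operator $\sU_{0,1}(\bz)$ multiplies $s_\nu$ by $\Exp(\bz\bq_\nu)$. Its conjugate by $\bx\mapsto-\bx$ multiplies $s_\nu$ by $\Exp(\bz\bq_{\nu^t})$. Hence \eqref{vertex} shows that $\cV$ is admissible. The series \eqref{curve} is admissible too: apply these two operators and $\nabla^k$ to the series of Theorem~\ref{hlv} with $r=1$, and put $\bx_1=Q^{[P]}/[1]$.

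\subsection{Clearing denominators}

Theorem~\ref{formula} involves the rational numbers $\Omega$, fractional powers of $q$, and the restriction $k_e\nmid d$. The following proposition allows us to remove all three.

\begin{pro}\label{integers}
There are integers $m(P,P')$ such that Theorem~\ref{formula} remains true when $\Omega$ is replaced by $m$ and the restriction $k_e\nmid d$ is dropped.
\end{pro}

We first determine how $V_P=\exp G$ depends on the additional variables. At an isolated fixed point put
\[
B_{j,n}=(-1)^{nw_jw_{j+1}}\alpha_{n|w_j|}(\bx_j),
\]
so that $B_{1,n}=O_P^\pm(n)$. Let $\xi_{j,n}$ be the multiple of $p_{n|w_j|}(\bx_j)$ for which $B_{j,n}=\partial/\partial\xi_{j,n}$.

\begin{lm}\label{resonance}
At weights $\pm(a,b,-c)$ we have
\[
G=G'-\sum_{n\ge1}n\,(a\xi_{1,n}+b\xi_{2,n})\,\xi_{3,n},
\]
where $G'$ depends on the $\xi_{j,n}$ only through the differences $\xi_{1,n}-\xi_{2,n}$.
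\end{lm}

\begin{proof}
By Theorem~\ref{three}, $G$ is continuous and homogeneous of degree zero in the weights. So we may use the weights $(a+\epsilon,b-\epsilon,-c)$ and let $\epsilon\to0$. The coefficient of $\xi_{j,n}$ in $\bt$ is $-i\phi_j/(v_j-\psi)$. With $\gamma=(-1)^{nab}ab\binom{nc}{na}$, the definition of $\Phi_j$ gives
\begin{gather*}
\phi_1=-\gamma+O(\epsilon),\qquad\phi_2=\gamma+O(\epsilon),\qquad\phi_3=\frac{abc}\gamma\,\epsilon+O(\epsilon^2),\\
v_1=\frac1n+\frac\epsilon{na},\qquad v_2=\frac1n-\frac\epsilon{nb},\qquad v_3=-\frac1n.
\end{gather*}
The only integrals \eqref{hodge} with a pole at $\epsilon=0$ are the unstable ones with denominator $v_1+v_3$ or $v_2+v_3$. All other terms have a limit of the form required for $G'$. The exceptional coefficient of $\xi_{j,n}\xi_{3,n}$ is the limit of $\phi_j\phi_3/(abc(v_j+v_3))$. This is $-na$ for $j=1$ and $-nb$ for $j=2$.
\end{proof}

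\begin{proof}[Proof of Proposition~\ref{integers}]
\emph{Step 1: a sum over paths.} Make the two changes with arbitrary rational numbers $m(P,P')$. By \eqref{fe}, $f_ek_e\equiv w_{j+1}+w'_{j'+1}\pmod 2$. So, omitting degree variables, the new term of $\Delta$ with $d=nk_e$ is $\eta_eB_{j,n}B'_{j',n}/(nk_e)$.

Expand by Wick's theorem, treating the quadratic terms of Lemma~\ref{resonance} as bivalent vertices. Each such vertex joins an upward axis, of positive weight, to a downward axis. These vertices therefore join edges into ascending paths and form no loops. Summing over the paths gives the expression in Theorem~\ref{formula} with $\Omega$ replaced by numbers $\Omega'$.

Here $-\Omega'(P,P')$ is the total weight of the paths from $P$ to $P'$, computed as follows. We regard a curve or $L$ as having an axis $1$ in each direction, and no other axes.
\begin{itemize}
\item A step along a special sphere has weight $\eta_e/k_e$.
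\item A step from axis $1$ of a source $P_1$ to axis $1$ of a higher sink $P_2$ has weight $-m(P_1,P_2)$.
\item A passage through an isolated fixed point has weight $-a$ if it uses axes $1$ and $3$, and $-b$ if it uses axes $2$ and $3$. There are no passages through curves or through $L$.
\item Each end of the path has weight $1$, $-1$ or $0$, according as it lies on axis $1$, $2$ or $3$.
\end{itemize}
The powers of $n$ along a path combine to $1/n$, so $\Omega'$ does not depend on $n$. The degrees add up to $n(\beta_P-\beta_{P'})$.

The difference $\Omega'(P,P')-m(P,P')$ involves only values of $m$ on pairs with a smaller difference of heights. So there is a unique rational $m$ with $\Omega'=\Omega$. We show that it is integral.

\emph{Step 2: the inductive statement.} Let $D$ be an integer combination of the divisors $\Wb_P$ of the sources $P\subset X^T$. Write $D=\sum x_PD_P$, so that $x_P=-\wt_P(D)/c$. Give a path which starts at $P$ the additional factor $x_P$, and ignore paths which start at $L$. For an upward axis $j$ of $P$, let $o_j(P)$ be the total weight of the initial segments of paths which are about to leave $P$ along this axis. For a sink $P$ put
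\[
M(P)=\sum_{P_1}m(P_1,P)\,o_1(P_1),
\]
summed over the lower sources $P_1\subset X^T$. We prove by induction on $\mu(P)$ that for every $D$:
\begin{itemize}
\item[(i)] if $P$ is a sink, the numbers $m(P_1,P)$ with $P_1\neq L$ are integers;
\item[(ii)] each $o_j(P)$ is an integer, and if $P$ is a point then $\wt_P(D)\equiv-w_{j+1}o_j(P)\pmod{w_j}$.
\end{itemize}

The number $o_1(P_1)$ is the coefficient of $\Wb_{P_1}$ in $D$ plus a linear combination of the coefficients at lower sources. By the inductive hypothesis this unitriangular map is integral below $P$. So the $o_1(P_1)$ below $P$ can be prescribed to be arbitrary integers. For (i) it therefore suffices to show that $M(P)\in\Z$ for all $D$.

\emph{Step 3: curves and $L$.} If $P$ is a curve, $o_1(P)=x_P$ is an integer. The equation $\Omega'=\Omega$ gives $M(P)=(D-x_P\Wb_P)\cdot P$, which is an integer. In the same way $M(L)=D\cdot\ell\in\Z$.

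\emph{Step 4: points.} Let $P$ be a point and put $W=\wt_P(D)$. For a downward axis $j$, put $r_j=\eta_eo$ if a special sphere $e$ arrives along it, where $o$ is the number $o_{j_1}(P_1)$ at the lower end of $e$. Otherwise put $r_j=0$. Then
\begin{equation}\label{cong}
W\equiv-w_{j+1}r_j\pmod{w_j}.
\end{equation}
For a special sphere this follows from (ii) at its lower end and the congruence after \eqref{fe}, because the weights of $\Oh(D)$ at the two ends agree modulo $k_e$. Suppose instead that $|w_j|\ge2$ and the curve tangent to the axis is affine. Its general point has no limit as $t\to0$, so it does not lie on $D$. The stabilizer then acts trivially on $\Oh(D)$ along this curve, and $w_j\mid W$.

If $P$ is a source, with weights $(a,b,-c)$, the rules of Step 1 give
\[
o_1=x_P-\frac{ar_3}c=-\frac{W+ar_3}c,\qquad o_2=-x_P-\frac{br_3}c=-o_1-r_3.
\]
These are integers by \eqref{cong}. The identities $W=-co_1-ar_3=co_2+br_3$ give the congruences in (ii).

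If $P$ is a sink, with weights $(-a,-b,c)$, the total weights arriving along axes $1$ and $2$ are $r_1/a-M(P)$ and $r_2/b$. By \eqref{omega}, the equation $\Omega'=\Omega$ says that their difference is $W/(ab)$. Thus
\[
ab\,M(P)=br_1-ar_2-W.
\]
By \eqref{cong}, $W\equiv br_1\pmod a$ and $W\equiv-ar_2\pmod b$. Since $a$ and $b$ are coprime, $M(P)\in\Z$. Finally $o_3=-(r_1-aM(P))-r_2$ is an integer, and
\[
W=b(r_1-aM(P))-ar_2\equiv a\,o_3\pmod c,
\]
which is (ii). This completes the induction.

\emph{Step 5: paths from $L$.} Invert the action. By Proposition~\ref{counts}, the numbers $\Omega$ between fixed components are virtual degrees, so they are unchanged. The rules of Step 1 are symmetric under reversal of paths. The argument above now shows that the numbers $m(L,P)$ are integers.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{ov}]
We use the expression for $Z$ given by Proposition~\ref{integers}. At each isolated fixed point introduce a new alphabet $\bz$. We may replace $O_P^\pm(n)$ by $\alpha_n(\bz)$, setting $\bz=0$ at the end, provided that we replace $V_P$ by
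\[
\exp\Big(\sum_{n\ge1}\frac{p_n(\bz)}nO_P^\pm(n)\Big)V_P
=q^{(\tau_1\kappa^{(1)}+\tau_2\kappa^{(2)}+\tau_3\kappa^{(3)})/2}\ \sU^{(1)}_{a,b}(\bz)\,\cV.
\]
This equality holds because $\tau_1=b/a$. The series $\sU^{(1)}_{a,b}(\bz)\cV$ is admissible by Lemma~\ref{slopes}, and so are the series $V_P$ of the fixed curves.

On an axis with no special sphere, the alphabet is set to zero and the factor $q^{\tau_j\kappa/2}$ has no effect. On a special sphere, \eqref{glue} turns the two such factors into an integer power of $\nabla$. Every remaining term of $\Delta$ is an integer multiple of either a contraction as in Lemma~\ref{wick} or a shift of an alphabet by a monomial multiple of $\by_\pm$. Replacing each alphabet by an integer combination of new ones reduces these operations to substitutions and Lemma~\ref{wick}. We do this with an independent degree variable for each operation, and then specialize these variables to the corresponding $Q^\beta$. The specialization is finite in each degree, because each of the finitely many classes involved has positive area.

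Hence $Z$ is admissible:
\[
F=\sum_{k\ge1}\frac1k\,p_k\Big(\frac1{[1]^2}\sum_{\beta,\nu,\pi}h_{\beta,\nu,\pi}(q)\,Q^\beta s_\nu([1]\by_+)\,s_\pi([1]\by_-)\Big),\qquad h_{\beta,\nu,\pi}\in\Z[q^{\pm1}].
\]
For each $\beta$ the area bounds $|\nu|+|\pi|$. We have $p_n([1]\by_\pm)=2\sin(n\lambda/2)\,y_{\pm n}$. These quantities and $F$ are invariant under $(\lambda,y)\mapsto(-\lambda,-y)$. So each $h_{\beta,\nu,\pi}$ is invariant under $q\mapsto q^{-1}$, and is therefore an integer polynomial in $(2\sin(\lambda/2))^2=-[1]^2$. The negatives of its coefficients are the integers $n_{g,\beta,\nu,\pi}$.
\end{proof}

\end{document}
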